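\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Frank number and edges of equal flow value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} An edge of an oriented graph is \emph{deletable} if the graph is strongly connected after its removal. The \emph{Frank number} of a $3$-edge-connected graph is the least number of orientations needed to make each edge deletable at least once. Goedgebeur, M\'a\v{c}ajov\'a and Renders proved that it never exceeds $4$. Here we give a much shorter proof. We show that the edges sharing any one absolute value in a nowhere-zero integer flow are all deletable in a single orientation. The bound then follows from Seymour's $6$-flow theorem in a few lines, with no reduction to cubic graphs and no edge-colouring. The same argument shows that Tutte's $5$-flow conjecture implies the conjecture of H\"orsch and Szigeti that the Frank number is at most $3$.
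\end{minipage}
\end{center}

\section{Introduction}\label{sect:intro}

Graphs in this paper are finite and loopless, and may have parallel edges. An \emph{orientation} $o$ of a graph $G$ gives a direction to each edge. It is \emph{strong} if each vertex can be reached from every other vertex along a directed path. Equivalently, every non-empty proper subset of $V(G)$ is left by some edge. We call an edge $e$ \emph{deletable} in $o$ if $o$ induces a strong orientation of $G-e$.

H\"orsch and Szigeti~\cite{HS21} introduced the following parameter to study a question of Frank.

\begin{definition}
The \emph{Frank number} $fn(G)$ of a $3$-edge-connected graph $G$ is the size of a smallest family of orientations of $G$ such that each edge is deletable in some member of the family.
\end{definition}

They obtained the bound $fn(G)\le 7$. Bar\'at and Bl\'azsik~\cite{BB24} lowered it to $5$ using Jaeger's $8$-flow theorem. The best bound we know of is due to Goedgebeur, M\'a\v{c}ajov\'a and Renders~\cite{GMR}, and our purpose is to give it a simpler proof.

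\begin{theorem}[\cite{GMR}]\label{thm:general}
If $G$ is a $3$-edge-connected graph, then $fn(G)\le 4$.
\end{theorem}

The proof in~\cite{GMR} rests on a lemma saying that the edges of value $1$ in a positive integer flow are deletable in the orientation of that flow. To bring every edge to value $1$, the authors first pass to cubic graphs by a result from~\cite{BB24_quest}. They then take the $(\mathbb{Z}_2\times\mathbb{Z}_3)$-flow provided by Seymour's theorem, extract a bipartite cubic graph from its $\mathbb{Z}_3$-part and colour that graph by K\H{o}nig's theorem. This splits the edges into ten classes, which are covered by four tabulated flows.

\medskip

The Petersen graph has Frank number $3$~\cite{HS21}, and this is expected to be the maximum.

\begin{conjecture}[H\"orsch and Szigeti~\cite{HS21}]\label{conj:HS}
If $G$ is a $3$-edge-connected graph, then $fn(G)\le 3$.
\end{conjecture}

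We do not settle this conjecture, but our method proves it for graphs with a nowhere-zero $5$-flow.

\begin{theorem}\label{thm:small}
Let $G$ be a $3$-edge-connected graph and let $k\in\{4,5\}$. If $G$ has a nowhere-zero $k$-flow, then $fn(G)\le k-2$.
\end{theorem}

The case $k=4$ is from~\cite{GMR} and is included for completeness. The case $k=5$ appears to be new.

Our main tool is Lemma~\ref{lemma:key}, which removes the need to bring edges to value $1$: for \emph{any} $m$, a single orientation makes all edges of absolute value $m$ deletable. Applied to the five absolute values of a nowhere-zero $6$-flow, it already gives the bound $5$ of~\cite{BB24}. One orientation is saved by shifting the flow along its odd edges. The case $m=1$ of the lemma is the result of~\cite{GMR} mentioned above. We combine its counting argument with the idea of orienting a subgraph strongly and treating the other edges separately, which H\"orsch and Szigeti~\cite{HS21} used for packings of circuits. Adding multiples of a $2$-flow is a standard device, used in both~\cite{BB24} and~\cite{GMR}.

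After the preliminaries, Section~\ref{sect:results} opens with Lemma~\ref{lemma:key}. Theorem~\ref{thm:small} is proved in Section~\ref{sect:small} and, independently of it, Theorem~\ref{thm:general} in Section~\ref{sect:general}.

\subsection{Preliminaries}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. A \emph{circuit} is a connected $2$-regular graph.

A \emph{flow} $(o,f)$ on $G$ is an orientation $o$ together with a function $f\colon E(G)\to\mathbb{Z}$ such that inflow equals outflow at every vertex. Summing over the vertices of a set $X$ gives
\begin{equation}\label{eq:cut}
\sum_{e\text{ leaves }X} f(e)=\sum_{e\text{ enters }X} f(e).
\end{equation}
The flow is \emph{nowhere-zero} if $f(e)\neq0$ for all edges $e$, and it is a \emph{$k$-flow} if $|f(e)|<k$ for all edges $e$. Integer linear combinations of flows with the same orientation are flows. Reversing an edge and negating its value turns a flow into a flow with the same absolute values.

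We use two classical theorems.

\begin{theorem}[Robbins~\cite{Ro39}]\label{thm:robbins}
Every connected bridgeless graph has a strong orientation.
\end{theorem}

\begin{theorem}[Seymour~\cite{Se81}]\label{thm:seymour}
Every bridgeless graph has a nowhere-zero $6$-flow.
\end{theorem}

We also need the following well-known fact.

\begin{observation}\label{obs:parity}
For every flow $(o,f)$ there is a flow $(o,g)$ with $g(e)=\pm1$ when $f(e)$ is odd and $g(e)=0$ when $f(e)$ is even.
\end{observation}
\begin{proof}
Each vertex meets an even number of edges of odd value, so these edges split into edge-disjoint circuits. Send one unit around each circuit.
\end{proof}

We call $g$ a \emph{parity flow} of $f$. After reversing the edges with $g(e)=-1$ and negating both $f$ and $g$ on them, we may assume that $g$ takes only the values $0$ and $1$.

\section{Theoretical results}\label{sect:results}

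\begin{lemma}\label{lemma:key}
Let $(o,f)$ be a nowhere-zero flow on a $3$-edge-connected graph $G$ and let $m$ be a positive integer. Then $G$ has an orientation in which every edge $e$ with $|f(e)|=m$ is deletable.
\end{lemma}
\begin{proof}
By reversing edges we may assume that $f$ is positive. Let $H$ be the spanning subgraph formed by the edges whose value is not divisible by $m$. By~\eqref{eq:cut} taken modulo $m$, no cut $\delta(X)$ contains exactly one edge of $H$, so $H$ is bridgeless. Orient each component of $H$ strongly by Theorem~\ref{thm:robbins}, and keep the orientation $o$ on all other edges.

Let $f(e)=m$, so that $e\notin E(H)$. Suppose that in the new orientation no edge other than $e$ leaves some non-empty proper subset $X$ of $V(G)$. Then $\delta(X)$ contains no edge of $H$, as otherwise the component of that edge would contain an edge leaving $X$. Hence all edges of $\delta(X)$ are oriented as in $o$ and have value at least $m$. The left-hand side of~\eqref{eq:cut} is at most $m$. Since $|\delta(X)|\ge3$, at least two edges enter $X$, so the right-hand side is at least $2m$. This contradiction shows that $e$ is deletable.
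\end{proof}

\subsection{The Frank number of graphs with a nowhere-zero 4-flow or 5-flow}\label{sect:small}

For $k=4$ we use the same pair of flows as~\cite{GMR}. For $k=5$ we shift the given flow along its odd edges, once down and once up.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $(o,f)$ be a nowhere-zero $k$-flow on $G$, with a parity flow $g$ taking values in $\{0,1\}$.

Suppose that $k=4$, and let $h$ be a parity flow of the flow $(f-g)/2$. If $g(e)=0$, then $f(e)=\pm2$ and so $h(e)=\pm1$. Thus $(g(e),h(e))$ is always one of $(1,0)$, $(1,-1)$, $(1,1)$ and $(0,\pm1)$. The flows $g+2h$ and $2g-h$ are therefore nowhere-zero. The former has value $\pm1$ in the first two cases and the latter in the remaining ones. Lemma~\ref{lemma:key} with $m=1$ gives $fn(G)\le2$.

Suppose that $k=5$, and put $f_1=f-2g$ and $f_2=f+5g$. Both flows agree with $f$ where $f$ is even. Where $f$ is odd, $f_1$ is odd and $f_2$ is positive, so both are nowhere-zero. If $f(e)\in\{1,3\}$, then $|f_1(e)|=1$. Otherwise $f(e)\in\{-3,-1,\pm2,\pm4\}$ and $|f_2(e)|\in\{2,4\}$. Three applications of Lemma~\ref{lemma:key} give $fn(G)\le3$.
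\end{proof}

The bound for $k=5$ is attained by the Petersen graph. Tutte's $5$-flow conjecture~\cite{Tu54} asserts that every bridgeless graph has a nowhere-zero $5$-flow, so we obtain the following.

\begin{corollary}
Tutte's $5$-flow conjecture implies Conjecture~\ref{conj:HS}.
\end{corollary}

\subsection{The general upper bound for the Frank number}\label{sect:general}

We now apply Lemma~\ref{lemma:key} to two shifts of a $6$-flow, using two values of each.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:seymour}, $G$ has a nowhere-zero $6$-flow $(o,f)$. By Observation~\ref{obs:parity}, we may assume that it has a parity flow $g$ taking values in $\{0,1\}$. Put
\[
f_1=f-2g \qquad\text{and}\qquad f_2=f+7g.
\]
Both flows agree with $f$ where $f$ is even. Where $f$ is odd, $f_1$ is odd and $f_2$ is positive. So both are nowhere-zero, and for every edge $e$ one of the following holds:
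\begin{itemize}
\item $f(e)\in\{-1,1,3,5\}$, and then $|f_1(e)|\in\{1,3\}$;
\item $f(e)\in\{-5,-3,\pm2,\pm4\}$, and then $|f_2(e)|\in\{2,4\}$.
\end{itemize}
Apply Lemma~\ref{lemma:key} to $f_1$ with $m=1,3$ and to $f_2$ with $m=2,4$. Every edge is deletable in one of the four resulting orientations.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB24_quest}
J.~Bar\'at and Z.L.~Bl\'azsik.
\newblock Quest for graphs of Frank number $3$.
\newblock {\em Australas. J. Combin.}, 88(1):52--76, 2024.

\bibitem{BB24}
J.~Bar\'at and Z.L.~Bl\'azsik.
\newblock Improved upper bound on the Frank number of $3$-edge-connected graphs.
\newblock {\em Eur. J. Comb.}, 118:103913, 2024.

\bibitem{GMR}
J.~Goedgebeur, E.~M\'a\v{c}ajov\'a, and J.~Renders.
\newblock The Frank number and nowhere-zero flows on graphs.
\newblock arXiv:2305.02133, 2023.

\bibitem{HS21}
F.~H\"orsch and Z.~Szigeti.
\newblock Connectivity of orientations of $3$-edge-connected graphs.
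\newblock {\em Eur. J. Comb.}, 94:103292, 2021.

\bibitem{Ro39}
H.E.~Robbins.
\newblock A theorem on graphs, with an application to a problem of traffic control.
\newblock {\em Amer. Math. Monthly}, 46(5):281--283, 1939.

\bibitem{Se81}
P.D.~Seymour.
\newblock Nowhere-zero $6$-flows.
\newblock {\em J. Comb. Theory Ser. B}, 30(2):130--135, 1981.

\bibitem{Tu54}
W.T.~Tutte.
\newblock A contribution to the theory of chromatic polynomials.
\newblock {\em Can. J. Math.}, 6:80--91, 1954.

\end{thebibliography}

\end{document}
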